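\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vv}{\textup{\textsc{v}}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Th]{Definition}
\newtheorem{St}[Th]{Stipulation}
\newtheorem{Rm}[Th]{Remark}

\begin{document}

\title[Two Stars Theorem for Multivariate BV Spaces]{Two Stars Theorem and Isomorphic Structure of Multivariate BV Spaces of Jordan--Wiener Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_p^k$, $d/p\le k$, be the space of functions of bounded $(k,p)$-variation on $[0,1]^d$. A.~Brudnyi and Yu.~Brudnyi proved that it is isomorphic to the second dual of its subspace generated by $C^\infty$ if $p>1$ and $d/p<k$. We find the exact range of this ``two stars theorem''. It holds, and holds isometrically, for every $p>1$, the limiting case $d/p=k$ included. It fails for $p=1$, and $V_1^k$ is not isometric to any second dual. We also identify $V_p^k$ up to isomorphism when $k,d\ge2$ and $d/p<k$: it is the direct sum of Johnson's universal space $C_\infty$ and $\ell_p([0,1]^d)$. Hence these spaces fail the approximation property, and for $d\ge2$ the space $V_1^k$ is isomorphic to a second dual exactly when $k>d$.
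\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Problem (Motivation)}
In \cite{BB-18b}, A.~Brudnyi and Yu.~Brudnyi extended the Jordan--Wiener scale to functions on $Q^d:=[0,1]^d$. Their $(k,p)$-variation adds up, over nonoverlapping subcubes, the $p$-th powers of the errors of uniform approximation by polynomials of degree less than $k$. The resulting Banach space $V_p^k$ is of interest when its smoothness $s:=d/p$ does not exceed $k$. It is dual to an atomic space $U_p^k$, and the closure $\vv_p^k$ of $C^\infty$ in it is separable. Their work culminates in the two stars theorem \cite[Thm.\,2.27, Cor.\,2.28]{BB-18b}:
\begin{equation}\label{old}
(\vv_p^k)^*\cong U_p^k,\qquad (\vv_p^k)^{**}\cong V_p^k\qquad\text{if }\ p>1\ \text{ and }\ s<k .
\end{equation}
Here we examine both hypotheses and the nature of the isomorphisms. The outcome is as follows.\smallskip

\noindent (a) The hypothesis $s<k$ is superfluous, and both isomorphisms are isometries, see Theorem \ref{T1}.\smallskip

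\noindent (b) The hypothesis $p>1$ is necessary for all $k$ and $d$. Moreover, $V_p^k$ is isometric to a second dual only if $p>1$, see Theorem \ref{T2}.\smallskip

\noindent (c) In the last statement ``isometric'' cannot be replaced by ``isomorphic''. This follows from an isomorphic identification of all spaces $V_p^k$ with $k,d\ge2$ and $s<k$, see Theorem \ref{T3}.

\subsection{Historical Remarks}
(a) {\em One variable.} For $k=d=1$ and $p>1$ the two stars theorem is due to Kisliakov \cite{Ki-84}. In this case $\vv_2^1$ is a model of the James function space of Lindenstrauss and Stegall \cite{LS-75}. For later developments see \cite{AMP-03}, \cite{AAK-09}.\smallskip

\noindent (b) {\em Several variables.} The companion paper \cite{BB-18a} proves an isometric two stars theorem for variations based on $L_q$, $1<q<\infty$, again for $p>1$ and $s<k$. There the necessity of the condition $s<k$ is illustrated by the example $k=d=p=1$. Our results show that for $V_p^k$ the obstruction in this example is $p=1$ rather than $s=k$. The newly covered spaces are $V_{d/k}^k$, $k<d$. Among them is $V_d^1$, the analog for cubes of Mal\'y's space of functions of bounded $d$-variation \cite{Ma-99}.\smallskip

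\noindent (c) {\em Sources of the methods.} Passing to limits of packings and representing functionals by measures on the weak$^*$ closure of the set of chains are ideas of \cite{BB-18a}, \cite{BB-18b}. So is the cardinality argument for $p=1$. What is new at $s=k$ is that vanishing cubes leave a trace in the limit, a term involving $D^kf$. The isometric part of Theorem \ref{T2} uses an argument from Godefroy's theory of unique preduals \cite{Go-78}, \cite{Go-79}. The proof of Theorem \ref{T3} uses the wave cone of Murat and Tartar \cite{Ta-79} and quasiconvex envelopes \cite{Da-08}, \cite{FM-99}. It also uses lacunary sums dominated by one measure, a device employed for $V_2^1[0,1]$ in \cite{AAK-09}.

\subsection{Basic Definitions}
Scalars are real. We write $X\cong Y$ for isomorphic and $X\equiv Y$ for isometric Banach spaces, and $B(X)$ for the closed unit ball. {\em Cubes} are closed, nondegenerate and parallel to the axes; $\ell(Q)$ is the sidelength of $Q$. A {\em packing} is a finite family of subcubes of $Q^d$ with disjoint interiors. By $\PP$ we denote the polynomials on $\RR^d$ of degree at most $k-1$, and $C^\infty:=C^\infty(\RR^d)|_{Q^d}$. The vector $D^kf:=(D^\alpha f)_{|\alpha|=k}$ takes values in the Euclidean space $\SSS:=\RR^{\{\alpha:|\alpha|=k\}}$.

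\begin{Df}
Let $1\le p<\infty$. For a bounded function $f$ on $Q^d$ and a packing $\pi$ put
\[
E_k(f;Q):=\inf_{m\in\PP}\sup_Q|f-m|,\qquad
\gamma(\pi;f):=\Bigl(\sum_{Q\in\pi}E_k(f;Q)^p\Bigr)^{1/p},\qquad
|f|_V:=\sup_\pi\gamma(\pi;f).
\]
Then $\dot V_p^k:=\{f:|f|_V<\infty\}$ and $V_p^k:=\dot V_p^k/\PP$. The closure in $V_p^k$ of the smooth functions it contains is denoted by $\vv_p^k$.
\end{Df}

\begin{St}
We always assume $s:=d/p\le k$, and often write $\dot V,V,\vv,U$ without indices. (If $s>k$, then $V\cong\ell_p(Q^d)$ and $\vv=\{0\}$, see \cite[Thm.\,2.1]{BB-18b}.) Taylor's formula gives $|f|_V\le C\|D^kf\|_\infty$, so $C^\infty\subset\dot V$ and $\vv$ is separable. The letter $C$ denotes constants depending only on $k,d,p$.
\end{St}

\begin{Df}
An {\em atom} on a cube $Q$ is a function $a_Q\in B(\ell_1(Q))$ annihilating $\PP$ under the pairing $\langle f,u\rangle:=\sum_yf(y)u(y)$. A {\em chain} on $\pi$ is a sum $b=\sum_{Q\in\pi}c_Qa_Q$, and $[b]:=\|(c_Q)\|_{p'}$, where $1/p+1/p'=1$. The space $U_p^k$ is the completion of the span of all atoms in the norm $\|u\|_U:=\inf\{\sum_i[b_i]:u=\sum_ib_i\}$.
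\end{Df}

With this pairing $(U_p^k)^*\equiv V_p^k$, see \cite[Thm.\,2.25]{BB-18b}.

\subsection{Outline of the Paper}
Section 2 states the results. Section 3 collects elementary properties of the variation. Sections 4, 5 and 6 contain the proofs of the three theorems and do not depend on each other.

\section{Formulation of the Main Results}

\subsection{Two Stars Theorem}

\begin{Th}\label{T1}
Let $1<p<\infty$ and $s\le k$. Then the restriction map $R:U_p^k\to(\vv_p^k)^*$ is a surjective isometry. Consequently,
\[
(\vv_p^k)^*\equiv U_p^k\qquad\text{and}\qquad(\vv_p^k)^{**}\equiv V_p^k ,
\]
and the second isometry is the identity on $\vv_p^k$.
\end{Th}

For $p>1$ this replaces the constants $5$ and $3$ in the approximation theorem \cite[Thm.\,2.3]{BB-18b} by the best possible ones.

\begin{Cor}\label{C1}
If $p>1$, then every $f\in\dot V_p^k$ is the pointwise limit of functions $f_n\in C^\infty$ with $|f_n|_V\le|f|_V$ and $\|f_n\|_\infty\le\|f\|_\infty$.
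\end{Cor}

\subsection{The Case $p=1$}

\begin{Th}\label{T2}
Let $k\ge d$.

{\rm (a)} $(\vv_1^k)^{**}$ is not isomorphic to $V_1^k$, and $U_1^k$ is not isomorphic to a dual space.

{\rm (b)} $V_1^k$ is not isometric to the second dual of any Banach space.

{\rm (c)} $V_1^d$ is not isomorphic to the second dual of any Banach space.
\end{Th}

\subsection{Isomorphic Structure}
Let $\{Z_n\}_{n\in\N}$ be a sequence of finite-dimensional normed spaces that is dense, for the Banach--Mazur distance, in every dimension and contains each of its terms infinitely often. {\em Johnson's space} is
\[
C_\infty:=\Bigl(\bigoplus_nZ_n\Bigr)_{\ell_\infty}.
\]
It is the second dual of $(\bigoplus_nZ_n)_{c_0}$.

\begin{Th}\label{T3}
Let $k,d\ge2$, $1\le p<\infty$ and $s<k$. Then
\[
V_p^k\cong C_\infty\oplus\ell_p(Q^d).
\]
If $p=1$, then also $V_1^k\cong C_\infty$.
\end{Th}

Thus in this range the isomorphism class of $V_p^k$ does not depend on $k$ or $d$.

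\begin{Cor}\label{C2}
{\rm (a)} The spaces in Theorem \ref{T3} fail the approximation property.

{\rm (b)} For $k\ge d\ge2$, the space $V_1^k$ is isomorphic to a second dual if and only if $k>d$.
\end{Cor}

By contrast, the De Giorgi space $BV$ has the bounded approximation property \cite{ACPP-05}.

\begin{Rm}
Theorems \ref{T1} and \ref{T2} decide for all admissible $k,d,p$ whether the two stars theorem holds and whether $V_p^k$ is isometric to a second dual. Whether $V_p^k$ is {\em isomorphic} to some second dual is decided in all cases except $p=d=1<k$, which we leave open.
\end{Rm}

\section{Auxiliary Results}

The space $\ell_\infty(Q)/\PP$ is dual to the annihilator of $\PP$ in $\ell_1(Q)$. Hence
\begin{equation}\label{dual}
\gamma(\pi;f)=\sup\{\langle f,b\rangle: b\text{ is a chain on }\pi,\ [b]\le1\}.
\end{equation}
We say that $f_n\to f$ {\em boundedly} if the convergence is pointwise and $\sup_n(\|f_n\|_\infty+|f_n|_V)<\infty$. In this case $|f|_V\le\varliminf|f_n|_V$ by \eqref{dual}, and $f_n\to f$ in the weak$^*$ topology of $V=U^*$. Since $E_k(f;Q^d)\le|f|_V$, every class in $V$ has a {\em normalized} representative, that is, one with $\|f\|_\infty\le|f|_V$.

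The next lemma is contained in \cite[Thm.\,2.1, Cor.\,2.4]{BB-18b}; we give a short direct proof.

\begin{Lm}\label{helly}
{\rm (a)} Every $f\in\dot V$ has at most countably many points of discontinuity.

{\rm (b)} If $\|f_n\|_\infty+|f_n|_V\le1$, then a subsequence of $\{f_n\}$ converges boundedly.
\end{Lm}

\begin{proof}
Pass to a subsequence that converges at all rational points and for which $\omega(Q):=\lim E_k(f_n;Q)$ exists for all cubes $Q\subset Q^d$ with rational vertices. Let $\omega(y)$ be the infimum of $\omega(Q)$ over those such cubes that are neighbourhoods of $y$ in $Q^d$. Finitely many distinct points have disjoint neighbourhoods of this kind. So $\sum_y\omega(y)^p\le1$, and the set $S:=\{\omega>0\}$ is at most countable.

Let $y\notin S$ and $0<\varepsilon<1$. On some neighbourhood $Q$ of $y$, all $f_n$ with large $n$ are within $\varepsilon$ of polynomials from $\PP$ bounded by $2$ on $Q$. These polynomials are equicontinuous. Hence on a smaller neighbourhood all these $f_n$ oscillate by at most $3\varepsilon$. Comparison with a rational point shows that $f_n(y)$ converges. A diagonal choice on $S$ gives (b), and a constant sequence gives (a).
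\end{proof}

In particular, the functions of $\dot V$ are Borel, and $V$ has the cardinality $\mathfrak c$ of the continuum. Fix a probability density $\varphi\in C_c^\infty((0,1)^d)$. For $n\ge2$ and $z\in Q^d$ put
\[
\theta_{n,z}(y):=\Bigl(1-\frac1n\Bigr)y+\frac zn,\qquad M_nf:=\int_{Q^d}(f\circ\theta_{n,z})\,\varphi(z)\,dz .
\]
Then $M_nf\in C^\infty$, $\|M_nf\|_\infty\le\|f\|_\infty$, and $M_nf\to f$ at the points of continuity of $f$. Each $\theta_{n,z}$ maps packings to packings, so \eqref{dual} gives
\begin{equation}\label{moll}
\gamma(\pi;M_nf)\le\sup_z\gamma(\theta_{n,z}\pi;f)\le|f|_V .
\end{equation}

\begin{Lm}\label{dense}
{\rm (a)} For $\beta\in C_c^\infty(\RR^d)$ the seminorms $|\beta((\cdot-y)/r)|_V$ are bounded uniformly in $y$ and $r>0$.

{\rm (b)} $\vv$ is weak$^*$ dense in $V$.
\end{Lm}

\begin{proof}
(a) By scaling it suffices to bound $\sum E_k(\beta;Q)^p$ over nonoverlapping cubes of $\RR^d$ meeting ${\rm supp}\,\beta$. Only a bounded number of them have $\ell(Q)\ge1$. The others lie in a fixed bounded set and satisfy $E_k(\beta;Q)^p\le C_\beta\ell(Q)^{kp}\le C_\beta|Q|$.

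(b) Let $f\in\dot V$. A subsequence of $\{M_nf\}$ converges boundedly to some $g$, and $h:=f-g\in\dot V$ vanishes outside a countable set. Therefore $E_k(h;Q)\ge|h(y)|/2$ for $y\in Q$, whence $h\in\ell_p(Q^d)$. A point lies in at most $2^d$ cubes of a packing, so $|\cdot|_V\le2^{d/p}\|\cdot\|_{\ell_p}$. Thus $h$ is a norm limit of linear combinations of indicators of points. By (a), each such indicator is a bounded limit of smooth functions.
\end{proof}

\begin{Lm}\label{weights}
Let $\mathcal R$ be a finite family of subcubes of $Q^d$ with weights $w_R\ge0$ such that $\sum_Rw_R1_R\le m$ a.e. Then
\[
\sum_{R\in\mathcal R}w_RE_k(f;R)^p\le2^dm\,|f|_V^p .
\]
\end{Lm}

\begin{proof}
By approximation and homogeneity we may assume that $m$ and the weights are integers. Repeat each $R$ exactly $w_R$ times and order the cubes by decreasing size. An earlier cube overlapping $R$ contains a small subcube of $R$ at one of its $2^d$ vertices. So $R$ overlaps fewer than $2^dm$ earlier cubes, and a greedy colouring splits the family into $2^dm$ packings.
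\end{proof}

If all cubes of $\mathcal R$ have sidelength $r$ and $\sum_R1_R\le m$ a.e., this and H\"older's inequality give
\begin{equation}\label{mean}
r^d\sum_{R\in\mathcal R}E_k(f;R)\le2^dm\,r^s|f|_V .
\end{equation}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

Throughout this section $1<p<\infty$.

\subsection{Limits of Chains}
Define a norm on $\SSS$ by $N(A):=E_k\bigl(\sum_\alpha A_\alpha y^\alpha/\alpha!\,;Q^d\bigr)$. For $f\in C^\infty$ and $y\in Q$, Taylor's formula gives $E_k(f;Q)=\ell(Q)^kN(D^kf(y))+O(\ell(Q)^{k+1})$. Put $\varkappa:=1$ if $s=k$ and $\varkappa:=0$ if $s<k$. Then for some $\varepsilon_0>0$
\begin{equation}\label{taylor}
E_k(f;Q)^p=\varkappa\int_QN(D^kf)^p\,dy+O\bigl(\ell(Q)^{\varepsilon_0}|Q|\bigr),\qquad f\in C^\infty,
\end{equation}
with a constant depending on $f$ but not on $Q$.

For an at most countable family $\sigma=\{Q_i\}$ of nonoverlapping subcubes of $Q^d$ we set $G_\sigma:=Q^d\setminus\bigcup_iQ_i$ and
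\[
\Gamma_\sigma(f):=\Bigl(\sum_iE_k(f;Q_i)^p+\varkappa\int_{G_\sigma}N(D^kf)^p\,dy\Bigr)^{1/p}.
\]
Terms with the factor $\varkappa$ are omitted when $\varkappa=0$.

\begin{Lm}\label{Gamma}
Let $f\in\dot V$. If $s=k$, then the distributional derivative $D^kf$ belongs to $L_p$. In all cases $\Gamma_\sigma(f)\le|f|_V$.
\end{Lm}

\begin{proof}
Only $s=k$ needs a proof. Apply \eqref{taylor} and \eqref{moll} to finer and finer dyadic partitions of $Q^d$. This gives $\int N(D^kM_nf)^p\le|f|_V^p$. Since $M_nf\to f$ in $L_1$ and $p>1$, we have $D^kf\in L_p$ and $D^kM_nf\to D^kf$ weakly in $L_p$.

Let $\sigma$ be finite, and let $H$ be a finite union of dyadic cubes contained in the interior of $G_\sigma$. For large $n$ and all $z$, the set $\theta_{n,z}(H)$ misses the cubes of $\sigma$. So for every packing $\pi$ in $H$, the family $\sigma\cup\theta_{n,z}\pi$ is a packing. By \eqref{moll},
\[
\gamma(\pi;M_nf)^p\le|f|_V^p-\gamma(\sigma;f)^p .
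\]
Refining $\pi$, we may replace the left-hand side by $\int_HN(D^kM_nf)^p$. Now let $n\to\infty$, use weak lower semicontinuity, and let $H$ exhaust the interior of $G_\sigma$. The countable case follows by passing to finite subfamilies.
\end{proof}

Let $K$ be the weak$^*$ closure in $\vv^*$ of the set of chains $b$ with $[b]\le1$. It is compact and metrizable. By \eqref{dual}, $|f|_V=\max_{\phi\in K}|\phi(f)|$ for $f\in\vv$.

\begin{Lm}\label{limit}
For every $\phi\in K$ there is a family $\sigma$ such that $|\phi(f)|\le\Gamma_\sigma(f)$ for all $f\in C^\infty$.
\end{Lm}

\begin{proof}
Let $\phi=\lim b_n$, where $b_n$ is a chain on $\pi_n$ with $[b_n]\le1$. List the cubes $Q_1^n,Q_2^n,\dots$ of $\pi_n$ by decreasing size, and continue the list by one-point sets. Passing to a subsequence, we may assume that $Q_i^n\to Q_i$ in the Hausdorff metric for every $i$. The nondegenerate $Q_i$ do not overlap; let them form $\sigma$.

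Let $f\in C^\infty$. Then $E_k(f;Q_i^n)\to E_k(f;Q_i)$, and this limit is $0$ when $Q_i$ is a point. As $|Q_i^n|\le1/m$ for $i>m$, relation \eqref{taylor} gives
\[
|\langle f,b_n\rangle|^p\le\gamma(\pi_n;f)^p\le\sum_{i\le m}E_k(f;Q_i^n)^p+\varkappa\int_{Q^d\setminus\bigcup_{i\le m}Q_i^n}N(D^kf)^p\,dy+O(m^{-\varepsilon_0/d})
\]
uniformly in $n$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{Prop}\label{key}
Let $f_n\in C^\infty$ converge boundedly to $f$. Then for every $\phi\in B(\vv^*)$ the limit $\lim\phi(f_n)$ exists, and its absolute value is at most $|f|_V$.
\end{Prop}

\begin{proof}
First let $\phi\in K$, and take $\sigma=\{Q_i\}$ from Lemma \ref{limit}. For smooth $g$, the number $\Gamma_\sigma(g)$ is the norm of $\bigl((g|_{Q_i})_i,\varkappa D^kg\bigr)$ in the $\ell_p$-sum of the spaces $C(Q_i)/\PP$ and $L_p(G_\sigma;(\SSS,N))$. By the Hahn--Banach and Riesz theorems,
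\begin{equation}\label{rep}
\phi(g)=\sum_i\int_{Q_i}g\,d\mu_i+\varkappa\int_{G_\sigma}\Phi\cdot D^kg\,dy,\qquad g\in C^\infty .
\end{equation}
Here the measures $\mu_i$ annihilate $\PP$, and $\sum_i\|\mu_i\|^{p'}+\int N^*(\Phi)^{p'}\le1$, where $N^*$ is the norm dual to $N$. By H\"older's inequality and Lemma \ref{Gamma}, the right-hand side of \eqref{rep} is defined for all $g\in\dot V$ and is bounded by $|g|_V$.

Its value at $f_n$ tends to its value at $f$. Indeed, each integral against $\mu_i$ converges by dominated convergence. The tail $\sum_{i>m}$ is at most $(\sum_{i>m}\|\mu_i\|^{p'})^{1/p'}\sup_n|f_n|_V$, which tends to $0$ as $m\to\infty$ because $p'<\infty$. If $\varkappa=1$, then $D^kf_n$ is bounded in $L_p$ by Lemma \ref{Gamma}, and hence tends weakly to $D^kf$. This proves the assertion for $\phi\in K$.

Since $\vv$ embeds isometrically into $C(K)$, every $\phi\in B(\vv^*)$ is given by integration against a measure on $K$ of norm at most $1$. Dominated convergence on $K$ completes the proof.
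\end{proof}

\subsection{Proof of Theorem \ref{T1}}
A bounded sequence in $\vv$ differs by a null sequence from a sequence of normalized smooth functions. By Lemma \ref{helly} and Proposition \ref{key} it has a weakly Cauchy subsequence. So $\vv$ contains no copy of $\ell_1$. We now use the Odell--Rosenthal theorem \cite{OR-75}: {\em if a separable Banach space $X$ contains no copy of $\ell_1$, then every element of $B(X^{**})$ is the weak$^*$ limit of a sequence from $B(X)$.}

Let $F\in\vv^{**}$, $\|F\|=1$. Then $F$ is the weak$^*$ limit of normalized functions $f_n\in C^\infty$ with $|f_n|_V\le1$. By Lemma \ref{helly} we may assume that $f_n\to f$ boundedly. The adjoint $R^*:\vv^{**}\to V$ is a weak$^*$ continuous contraction, equal to the identity on $\vv$. So $R^*F=f$. By Proposition \ref{key},
\[
\|F\|=\sup_{\phi\in B(\vv^*)}\bigl|\lim\phi(f_n)\bigr|\le|f|_V=|R^*F|_V\le\|F\| .
\]
Thus $R^*$ is an isometry. Being the norm closed range of an adjoint operator, its range is weak$^*$ closed. It contains $\vv$, so it equals $V$ by Lemma \ref{dense}\,(b). Hence $R^*$ is a surjective isometry, and so is $R$. \qed

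\subsection{Proof of Corollary \ref{C1}}
Let $f\ne0$. The preceding proof gives $g_n\in C^\infty$ with $|g_n|_V\le|f|_V$ converging boundedly to a function of the class $f+\PP$. After adding a fixed polynomial, $g_n\to f$. The continuous functions $\max(|g_n|-\|f\|_\infty,0)$ tend to $0$ weakly in $C(Q^d)$. By Mazur's lemma there are $h_n\in{\rm conv}\{g_j:j\ge n\}$ with $\varlimsup\|h_n\|_\infty\le\|f\|_\infty$. Multiplying $h_n$ by suitable factors $t_n\le1$, $t_n\to1$, we obtain the required sequence. \qed

\section{Proof of Theorem \ref{T2}}

Here $p=1$. If $X$ contains $\ell_1$, then $X^{**}$ contains $\ell_\infty^*$, which has cardinality $2^{\mathfrak c}$. If $X^*$ contains $c_0$, then $X$ contains $\ell_1$ by the Bessaga--Pe\l czy\'nski theorem \cite[Prop.\,2.e.8]{LT-77}. Since $V$ has cardinality $\mathfrak c$, we obtain:
\begin{equation}\label{card}
\text{if }X^{**}\cong V,\text{ then }X\text{ does not contain }\ell_1\text{ and }X^*\text{ does not contain }c_0 .
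\end{equation}

(a) Take disjoint cubes $Q_i\subset Q^d$, $i\in\N$. Let $\beta_i$ be the homothetic copy on $Q_i$ of a fixed nonzero function of $C_c^\infty((0,1)^d)$. Then $E_k(\beta_i;Q_i)=c>0$ for all $i$, and $|\beta_i|_V\le c'$ by Lemma \ref{dense}\,(a). Choose atoms $a_i$ on $Q_i$ with $\langle\beta_i,a_i\rangle\ge c/2$. For finite sums,
\[
c\sum|t_i|\le\Bigl|\sum t_i\beta_i\Bigr|_V\le c'\sum|t_i|,\qquad
\frac c{2c'}\max|t_i|\le\Bigl\|\sum t_ia_i\Bigr\|_U\le\max|t_i| .
\]
So $\vv$ contains $\ell_1$ and $U$ contains $c_0$. As $U^*\equiv V$, both assertions follow from \eqref{card}.\smallskip

(b) Suppose that $V=X^{**}$ isometrically. Regard $X$ as a subspace of $V$, and $X^*$ and $U$ as subspaces of $V^*$. By Goldstine's theorem, $B(X^*)$ and $B(U)$ are both weak$^*$ dense in $B(V^*)$. Given $f\in B(V)$, take a net $\{x_\alpha\}\subset B(X)$ that converges to $f$ in $\sigma(V,X^*)$ and to some $g$ in $\sigma(V,U)$.

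Assume $f\ne g$. Then there are numbers $a>b$ and a nonempty relatively weak$^*$ open set $O\subset B(V^*)$ such that $\phi(f)>a$ and $\phi(g)<b$ for $\phi\in O$. Every nonempty open $O'\subset O$ contains a point of $X^*$ and a point of $U$. Hence for large $\alpha$ both open sets
\[
\{\phi\in O':\phi(x_\alpha)>a\}\qquad\text{and}\qquad\{\phi\in O':\phi(x_\alpha)<b\}
\]
are nonempty. By induction we find $x_1,x_2,\ldots\in B(X)$ with the following property: whichever of the inequalities $\phi(x_i)>a$, $\phi(x_i)<b$ is prescribed for each $i\le n$, some $\phi\in O$ satisfies them all. Using two opposite prescriptions, we get $\|\sum t_ix_i\|\ge\frac{a-b}2\sum|t_i|$. This contradicts \eqref{card}.

So $f=g$, and $B(X)$ is $\sigma(V,U)$-dense in $B(V)$. Therefore restriction to $X$ embeds $U$ isometrically into $X^*$. Since $U$ contains $c_0$, this again contradicts \eqref{card}.\smallskip

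(c) By \cite[Cor.\,2.2, Thm.\,2.18\,(b) and Sec.\,9]{BB-18b}, $V_1^d\cong(BV^d/\PP)\oplus\ell_1(Q^d)$. Here $BV^d$ consists of the integrable functions whose derivatives of order $d$ are finite measures, and it is seminormed by their total variation. So $V_1^d$ embeds into an $L_1$ space and is weakly sequentially complete. If $X^{**}\cong V_1^d$, then $X$ is weakly sequentially complete and does not contain $\ell_1$. By Rosenthal's $\ell_1$ theorem \cite{Ro-74} it is reflexive. This is impossible, since $V_1^d$ contains $\ell_1$. \qed

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C2}}

In this section $k,d\ge2$ and $s<k$. For functions on $\RR^d$ we use the norm
\[
\|u\|_{(s)}:=\|u\|_\infty+\sup_{Q\subset\RR^d}\ell(Q)^{-s}E_k(u;Q),
\]
taking the maximum over components when $u$ is vector-valued.

The main task is to find a complemented copy of $C_\infty$ in $V$. In Section 6.2 we embed a finite-dimensional space $Z$ into $V$ by a lacunary sum. We also construct a map back to $Z$ that is bounded independently of $Z$, apart from an error term. The tool of Section 6.1 allows us to put this error where the embedded functions have almost no variation. In Section 6.3 we repeat the construction on many scales. The errors then occur in essentially different places, and averaging makes them bounded.

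\subsection{Separation of Supports}
We identify $\Phi\in\SSS$ with its {\em symbol} $\Phi(\zeta):=\Phi\cdot\zeta^k$, where $\zeta^k:=(\zeta^\alpha)_{|\alpha|=k}$, $\zeta\in\RR^d$. A field $\Psi\in C_c^\infty(\RR^d;\SSS)$ is {\em null} if $\int\Psi\cdot D^kf=0$ for all smooth $f$. For $\omega\in C_c^\infty(\RR^d)$ and a homogeneous polynomial $q$ of degree $k-1$, integration by parts shows that the field with symbol
\begin{equation}\label{null}
(\partial_j\omega\,\zeta_i-\partial_i\omega\,\zeta_j)\,q(\zeta)
\end{equation}
is null.

Fix $n\in\N$. For $A=(A_1,\dots,A_n)\in\SSS^n$ write $A\cdot\Phi:=(A_b\cdot\Phi)_b\in\RR^n$. A {\em test pair} on an open set $\Omega$ is a pair $(D^ku,\Psi)$, where $u\in C_c^\infty(\Omega;\RR^n)$ and $\Psi$ is a null field supported in $\Omega$.

\begin{Prop}\label{sep}
There is a constant $c_n=c(n,k,d)$ with the following property. Let $\Omega$ be bounded and open, $g\in C^\infty(\RR^d;\RR^n)$, $\Phi\in C_c^\infty(\Omega;\SSS)$ and $\delta>0$. Then there is a test pair $(D^ku,\Psi)$ on $\Omega$ such that $\|u\|_{(s)}\le\delta$ and
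\[
\int_\Omega|D^k(g+u)|\,|\Phi+\Psi|\,dy\le c_n\int_\Omega|D^kg\cdot\Phi|\,dy+\delta .
\]
\end{Prop}

For $X=(A,\Phi)\in\SSS^n\times\SSS$ put $F(X):=|A||\Phi|$ and
\[
\widehat F(X):=\inf\Bigl\{\int_{Q^d}F(X+Y(y))\,dy:\ Y\text{ is a test pair on }(0,1)^d\Bigr\}.
\]
Then $0\le\widehat F\le F$, the function $\widehat F$ is upper semicontinuous, and $\widehat F(tA,t'\Phi)=|tt'|\widehat F(A,\Phi)$.

\begin{Lm}\label{relax}
Let $\widetilde F\ge\widehat F$ be continuous, let $\Omega$ be bounded and open, and let $X:\Omega\to\SSS^n\times\SSS$ be bounded and continuous. For every $\delta>0$ there is a test pair $Y=(D^ku,\Psi)$ on $\Omega$ with $\|u\|_{(s)}\le\delta$ and $\int_\Omega F(X+Y)\le\int_\Omega\widetilde F(X)+\delta$.
\end{Lm}

\begin{proof}
Take a finite union $H\subset\Omega$ of dyadic cubes with $\int_{\Omega\setminus H}F(X)\le\delta/2$, and put $\delta':=\delta/(2|\Omega|)$. For $y\in H$ choose a test pair $Y_y$ on $(0,1)^d$ with $\int F(X(y)+Y_y)<\widetilde F(X(y))+\delta'$. By continuity, $y$ has a neighbourhood such that for every cube $Q$ in it the homothetic copy $Y$ of $Y_y$ on $Q$ satisfies
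\[
\int_QF(X+Y)\le\int_Q(\widetilde F(X)+\delta').
\]
Finitely many of these neighbourhoods cover $H$. Divide $H$ into cubes of a small sidelength $r$ and place an appropriate copy on each. The resulting test pair satisfies the integral inequality. Moreover, $\|u\|_\infty=O(r^k)$ and $\|D^ku\|_\infty=O(1)$ as $r\to0$. Hence $E_k(u;Q)=O(\min(r,\ell(Q))^k)$, and $\|u\|_{(s)}=O(r^{k-s})$.
\end{proof}

\begin{Lm}\label{convex}
Let $W=(a\otimes\xi^k,\Psi)$, where $a\in\RR^n$, $\xi\ne0$ and $\Psi(\xi)=0$. Then $\widehat F$ is convex on every line parallel to $W$.
\end{Lm}

\begin{proof}
Let $\theta\in C_c^\infty((0,1)^d)$. Let $\beta$ be smooth and $1$-periodic with mean $0$, and let $\beta_j$ be its periodic primitive of order $j$. As $\Psi$ vanishes at $\xi$, it is a sum of terms $(\xi_j\zeta_i-\xi_i\zeta_j)q_{ij}(\zeta)$. Take $u:=\varepsilon^ka\,\theta(y)\beta_k(\xi\cdot y/\varepsilon)$ and the corresponding sum of the fields \eqref{null} with $\omega:=\varepsilon\theta(y)\beta_1(\xi\cdot y/\varepsilon)$. This gives test pairs
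\[
Y_\varepsilon(y)=\theta(y)\beta(\xi\cdot y/\varepsilon)W+O(\varepsilon).
\]
Let $\widetilde F\ge\widehat F$ be continuous. A sum of test pairs is a test pair, so Lemma \ref{relax} gives $\widehat F(X)\le\int_{Q^d}\widetilde F(X+Y_\varepsilon)$ for every constant $X$. Letting $\varepsilon\to0$, we get
\[
\widehat F(X)\le\int_{Q^d}\int_0^1\widetilde F(X+\theta(y)\beta(t)W)\,dt\,dy .
\]
Fix $0<\tau<1$. Let $\theta\to1$, and let $\beta$ tend to the function equal to $1-\tau$ on $(0,\tau)$ and to $-\tau$ on $(\tau,1)$, both a.e.\ and with uniform bounds. Then
\[
\widehat F(X)\le\tau\widetilde F(X+(1-\tau)W)+(1-\tau)\widetilde F(X-\tau W).
\]
Since $\widehat F$ is the limit of a decreasing sequence of continuous functions, the lemma follows.
\end{proof}

\begin{Lm}\label{zero}
If $A\cdot\Phi=0$, then $\widehat F(A,\Phi)=0$.
\end{Lm}

\begin{proof}
Call $\Phi\ne0$ {\em regular} if the vectors $\xi^k$ with $\Phi(\xi)=0$ span the hyperplane $\Phi^\perp\subset\SSS$. For such $\Phi$ we can write $A=\sum_{i=1}^ma_i\otimes\xi_i^k$, where $\xi_i\ne0$ and $\Phi(\xi_i)=0$. We use induction on $m$, the case $m=0$ being trivial. The point $(A,\Phi)$ is the midpoint of
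\[
(A-a_m\otimes\xi_m^k,\,2\Phi)\qquad\text{and}\qquad(A+a_m\otimes\xi_m^k,\,0).
\]
The function $\widehat F$ vanishes at the first point by induction, and at the second because $F$ does. By Lemma \ref{convex}, $\widehat F(A,\Phi)=0$.

Now let $\Phi\ne0$ be arbitrary, and fix $\xi$ with $\Phi(\xi)\ne0$. Let $\Psi$ be a product of $k$ pairwise nonproportional linear forms, one of which vanishes at $\xi$. A symbol vanishing at all simple zeros of $\Psi$ is divisible by each of these forms, and so is a multiple of $\Psi$. Hence there are $\dim\SSS-1$ simple zeros $\xi_i$ of $\Psi$ for which the $\xi_i^k$ are linearly independent. Simple zeros persist under small perturbations, so all symbols close to $\Psi$ are regular. Thus $\Phi\pm t\Psi$ are regular for large $t$. With $a:=-t(A\cdot\Psi)/\Phi(\xi)$ we have
\[
(A\pm a\otimes\xi^k)\cdot(\Phi\pm t\Psi)=\pm\bigl(t\,A\cdot\Psi+a\,\Phi(\xi)\bigr)=0 .
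\]
So $\widehat F$ vanishes at both points $(A,\Phi)\pm(a\otimes\xi^k,t\Psi)$, and Lemma \ref{convex} applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
The directions in Lemma \ref{convex} span $\SSS^n\times\SSS$. Indeed, the vectors $\xi^k$ span $\SSS$, and every monomial has a nonzero root because $d\ge2$. So $\widehat F$ is separately convex in a suitable basis. A finite separately convex function is locally Lipschitz, see \cite[Ch.\,2]{Da-08}.

Let $|A|=|\Phi|=1$ and $A':=A-(A\cdot\Phi)\otimes\Phi$. Then $A'\cdot\Phi=0$ and $|A-A'|=|A\cdot\Phi|$. By Lemma \ref{zero}, $\widehat F(A,\Phi)\le c_n|A\cdot\Phi|$. By homogeneity this holds for all $(A,\Phi)$. Apply Lemma \ref{relax} with $\widetilde F:=c_n|A\cdot\Phi|$ and $X:=(D^kg,\Phi)$.
\end{proof}

\subsection{The Building Block}

\begin{Prop}\label{block}
There is $C_0=C_0(k,d,p)$ such that for every finite-dimensional normed space $Z$ there exist
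\begin{itemize}
\item a linear map $x\mapsto g_x$ from $Z$ to $C_c^\infty((1/4,3/4)^d)$,
\item a linear map $\lambda:\dot V\to Z$ with $\|\lambda(f)\|\le C_ZE_k(f;Q^d)$ for some constant $C_Z$,
\item a probability measure $\nu$ on $Q^d$ with a bounded positive density,
\item a finite family $\mathcal R$ of subcubes of $Q^d$ with dyadic rational vertices, and weights $w_R\ge0$,
\end{itemize}
for which the following holds whenever $x\in B(Z)$ and $f\in\dot V$.

{\rm (a)} $E_k(g_x;Q)^p\le C_0\nu(Q)$ for all cubes $Q\subset Q^d$, and $\sup_Q|g_x|^p\le C_0\nu(Q)$ for all other cubes $Q\subset\RR^d$.

{\rm (b)} $\|\lambda(g_x)-x\|\le1/4$.

{\rm (c)} $\displaystyle\|\lambda(f)\|\le C_0|f|_V+\sum_{R\in\mathcal R}w_R\,\nu(R)^{1/p'}E_k(f;R)$, and $\displaystyle\sum_{R\in\mathcal R}w_R\,\nu(R)\le1$.
\end{Prop}

\begin{proof}
Write $y=(y_1,y')$, $y'=(y_2,\dots,y_d)$, and put $J:=[2/5,3/5]$, $I:=(1/3,2/3)$. Constants $C_Z$ may depend on $Z$ and on the choices already made. Constants $C$ do not.\smallskip

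{\em Step 1: a lacunary embedding.} Fix the following functions, independently of $Z$:
\begin{itemize}
\item $\theta\in C_c^\infty((1/4,3/4)^d)$, equal to $1$ on $I^d$;
\item $\psi\in C_c^\infty({\rm int}\,J)$ with $\int\psi=1$;
\item $\beta\in C^\infty(\RR)$ with $\beta(t+1)=-\beta(t)$ and $\int_0^1\beta^2=1$.
\end{itemize}
Choose $x_1^*,\dots,x_m^*\in B(Z^*)$ with $\max_j|x_j^*(x)|\ge\frac34\|x\|$ on $Z$. For small numbers $h_j>0$ with $h_{j+1}\le h_j/2$, put
\[
v_x(t):=\sum_{j=1}^mx_j^*(x)\,h_j^s\,\beta(t/h_j),\qquad g_x^0(y):=\theta(y)v_x(y_1).
\]
Since $0<s<k$, we have $\sum_jh_j^s\min(1,(r/h_j)^k)\le Cr^s$ for $r>0$. Therefore
\begin{equation}\label{lac}
\|g_x^0\|_{(s)}\le C\|x\| .
\end{equation}
Let $\Delta_h^k$ be the $k$-th difference with step $h$ in the variable $y_1$. Define $Y=(Y_1,\dots,Y_m)$ by
\[
Y_j(f):=(-2)^{-k}|J|^{1-d}h_j^{-s}\int_{J^d}\psi(y_1)\beta(y_1/h_j)\,\Delta_{h_j}^kf(y)\,dy .
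\]
Cover $J^d$ by lattice cubes of side $h_j$ and enlarge them to side $(k+1)h_j$. Then \eqref{mean} gives $|Y_j(f)|\le C|f|_V$.

The value of $Y_j$ at $h_j^s\beta(y_1/h_j)$ tends to $1$ as $h_j\to0$. Its value at $h_i^s\beta(y_1/h_i)$ is at most $C(h_i/h_j)^s\min(1,(h_j/h_i)^k)$ in absolute value. So we can fix $h_1\gg\dots\gg h_m$ such that $|Y_j(g_x^0)-x_j^*(x)|\le\frac14\|x\|$. Then $Tx:=Y(g_x^0)$ satisfies $\|Tx\|_\infty\ge\frac12\|x\|$.

Let $S:\RR^m\to Z$ be a linear left inverse of $T$. Put
\[
\lambda:=SY,\qquad(H_1,\dots,H_m):=Y-T\lambda .
\]
Then $\|\lambda(f)\|\le C_ZE_k(f;Q^d)$, $\lambda(g_x^0)=x$ and $H_j(g_x^0)=0$. Moreover,
\begin{equation}\label{lam}
\|\lambda(f)\|\le2\|T\lambda(f)\|_\infty\le C|f|_V+2\sum_j|H_j(f)| .
\end{equation}
The operator $\Delta_h^k$ is $\partial_1^k$ followed by a convolution in $y_1$ with a kernel supported in an interval of length $kh$ ending at $0$. Each $H_j$ is a linear combination of the $Y_i$. Hence there are $\phi_j\in C_c^\infty({\rm int}\,J)$ with
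\begin{equation}\label{Hj}
H_j(f)=(-1)^k\int_{J^d}\phi_j^{(k)}(y_1)f(y)\,dy,\qquad\int_J\phi_jv_x^{(k)}\,dt=0\quad(x\in Z).
\end{equation}

{\em Step 2: moving the functionals $H_j$ to disjoint sets.} Take smooth functions $\rho_1^0,\dots,\rho_m^0$ of $y'$, compactly supported in disjoint open balls in $(0,1)^{d-1}$, with $\int(\partial_2^{k-1}\rho_j^0)^2=1$. Divide $J^{d-1}$ into cubes $y_0'+[0,t]^{d-1}$, and set $\rho_j(y'):=t^{k-1}\rho_j^0((y'-y_0')/t)$ on each of them. Then $\rho_j\in C_c^\infty(O_j)$, where $O_1,\dots,O_m\subset J^{d-1}$ are disjoint open sets. Put
\[
\chi_j:=(\partial_2^{k-1}\rho_j)^2,\qquad H_j'(f):=(-1)^k\int_{J^d}\phi_j^{(k)}(y_1)\chi_j(y')f(y)\,dy .
\]
As $t\to0$, the functions $\chi_j$ stay bounded and tend to $1$ weak$^*$ in $L_\infty(J^{d-1})$. Both $H_j$ and $H_j'$ annihilate $\PP$. By Lemma \ref{helly}, the normalized functions of $B(V)$ form a relatively compact subset of $L_1$. So we can fix $t$ such that
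\begin{equation}\label{HH}
\sum_j|H_j(f)-H_j'(f)|\le|f|_V,\qquad f\in\dot V .
\end{equation}

{\em Step 3: separating $H_j'$ from the embedded functions.} The open sets $\Omega_j:=I\times O_j$ are disjoint, and $g_x^0=v_x(y_1)$ on them. Take $\vartheta\in C_c^\infty(I)$ equal to $1$ on $J$, and put $\omega_j:=\vartheta(y_1)\,\partial_2^{k-2}\rho_j(y')$. For $\eta>0$ let $\Phi_j\in C_c^\infty(\Omega_j;\SSS)$ be the field with symbol
\[
\phi_j(y_1)\chi_j(y')\,\zeta_1^k+\eta^{-1}(\partial_2\omega_j\,\zeta_1-\partial_1\omega_j\,\zeta_2)\,\zeta_2^{k-1}.
\]
The second term is null by \eqref{null}. Hence $H_j'(f)=\int\Phi_j\cdot D^kf$ for smooth $f$. Further, put
\[
u_{j,x}(y):=-\eta\,\rho_j(y')\int_0^{y_1}\phi_jv_x^{(k)}\,dt .
\]
By \eqref{Hj} this function is compactly supported in $J\times O_j$. On that set $\partial_1\omega_j=0$ and $\partial_2\omega_j=\partial_2^{k-1}\rho_j$. Since $k\ge2$, the second term of the symbol annihilates functions of $y_1$. Therefore
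\[
\Phi_j\cdot D^kg_x^0=\phi_j\chi_jv_x^{(k)},\qquad
\Phi_j\cdot D^ku_{j,x}=\phi_j\chi_j\,\partial_1^ku_{j,x}-\phi_j\chi_jv_x^{(k)} .
\]
So $\Phi_j\cdot D^k(g_x^0+u_{j,x})$ and $\|u_{j,x}\|_{(s)}$ are both $O(\eta)$, uniformly for $x\in B(Z)$.

Let $\delta>0$. Take $\eta$ small. In each $\Omega_j$ apply Proposition \ref{sep} to $\Phi_j$ and the vector function $(g_x^0+u_{j,x})_x$, where $x$ runs over a basis of $Z$. Adding all the corrections, we obtain a linear map $x\mapsto g_x$ and fields $\widetilde\Phi_j\in C_c^\infty(\Omega_j;\SSS)$ such that
\begin{equation}\label{step3}
\|g_x-g_x^0\|_{(s)}\le\delta\|x\|,\qquad H_j'(f)=\int\widetilde\Phi_j\cdot D^kf\quad(f\text{ smooth}),\qquad\int\Theta G\le\delta .
\end{equation}
Here $\Theta:=\sum_j|\widetilde\Phi_j|$ and $G:=\max_{x\in B(Z)}|D^kg_x|$ are continuous and compactly supported. If $\delta$ is small, then (b) holds, and $\|g_x\|_{(s)}\le C\|x\|$ by \eqref{lac}.\smallskip

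{\em Step 4: the cubes and the measure.} Let $\tau$ be a small negative power of $2$. For $z\in\Z^d$ put $R_z:=\tau(4z+[1,3]^d)$. Let $\mathcal R$ consist of those cubes $R_z+j\tau e_i$, $0\le j\le3$, $1\le i\le d$, that lie in $Q^d$. Put
\[
D:=Q^d\cap\bigcup_z\tau(4z+[0,1]^d),\qquad|D|=4^{-d}.
\]
Since $d\ge2$, the cubes of $\mathcal R$ meet $D$ in sets of measure zero. For $R\in\mathcal R$, we write $R^*$ for its $C\tau$-neighbourhood with a sufficiently large $C$.

Given $f\in\dot V$, let $P_z\in\PP$ be a best approximation of $f$ on $R_z$. Near $\bar I^d$ define $\bar f(y):=\sum_z\chi(y/4\tau-z)P_z(y)$, where the integer shifts of $\chi\in C_c^\infty((-1,1)^d)$ form a fixed partition of unity. Two cubes $R_z,R_{z'}$ entering this sum at a point $y$ are joined by at most $4d$ steps within $\mathcal R$, and consecutive cubes share a cube of side $\tau$. Compare best approximations along these steps and use the equivalence of norms on $\PP$. This bounds $\tau^{|\alpha|}|D^\alpha(P_z-P_{z'})(y)|$ by $C\sum_{R^*\ni y}E_k(f;R)$. Consequently,
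\[
|D^k\bar f(y)|\le C\tau^{-k}\sum_{R\in\mathcal R:\,y\in R^*}E_k(f;R),\qquad y\in I^d .
\]
Likewise, $|f(y)-\bar f(y)|\le CE_k(f;Q)$ for any cube $Q$ of side $C\tau$ that contains $y$ and these $R_z$. So $\|f-\bar f\|_{L_1(I^d)}\le C\tau^s|f|_V$ by \eqref{mean}. Splitting $f=(f-\bar f)+\bar f$ and using \eqref{step3}, we get
\begin{equation}\label{aR}
\sum_j|H_j'(f)|\le C_Z\tau^s|f|_V+\sum_{R\in\mathcal R}a_RE_k(f;R),\qquad a_R:=C\tau^{d-k}\sup_{R^*}\Theta .
\end{equation}

Let $G_\tau(y):=\tau+\max\{G(\tilde y):\|\tilde y-y\|_\infty\le8\tau\}$. Define a probability measure on $Q^d$ by
\[
d\nu:=c_\tau\bigl(1_D+\tau^{kp-d}G_\tau^p\bigr)\,dy .
\]
Since $kp>d$, we have $c_\tau\to4^d$ as $\tau\to0$. For $R\in\mathcal R$ the term $1_D$ contributes nothing to $\nu(R)$, so $\nu(R)^{1/p}\le C\tau^k\max_RG_\tau$. Passing to the limit in Riemann sums gives
\[
\varlimsup_{\tau\to0}\sum_Ra_R\,\nu(R)^{1/p}\le C\int\Theta G\le C\delta .
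\]
Fix $\delta$ so small that also $C\delta<1/2$. Then fix $\tau$ so small that the last sum is at most $1/2$, $c_\tau\ge1$ and $C_Z\tau^s\le1$. Put $w_R:=2a_R\nu(R)^{-1/p'}$. Then (c) follows from \eqref{lam}, \eqref{HH} and \eqref{aR}.

It remains to check (a). Let $x\in B(Z)$ and $Q\subset Q^d$. If $\ell(Q)\le8\tau$, then
\[
E_k(g_x;Q)^p\le C\ell(Q)^{kp}\max_QG^p\le C\tau^{kp-d}\int_QG_\tau^p\le C\nu(Q).
\]
If $\ell(Q)>8\tau$, then $|Q|\le8^d|Q\cap D|\le8^d\nu(Q)$, while $E_k(g_x;Q)^p\le\|g_x\|_{(s)}^p|Q|$. Finally, let a cube $Q\not\subset Q^d$ meet ${\rm supp}\,g_x$. Then $Q\cap Q^d$ contains a cube of side $1/4$. So $\nu(Q)\ge32^{-d}$, whereas $\|g_x\|_\infty\le C$.
\end{proof}

\subsection{Iteration}

\begin{Prop}\label{compl}
There are bounded linear operators $\mathcal A:C_\infty\to V$ and $\mathcal B:V\to C_\infty$ such that $\|\mathcal B\mathcal A-{\rm id}\|\le1/2$ and the range of $\mathcal A$ consists of continuous functions.
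\end{Prop}

\begin{proof}
Let $g^n,\lambda_n,\nu_n,\mathcal R_n$ and the weights $w_R$, $R\in\mathcal R_n$, be given by Proposition \ref{block} for $Z_n$. Choose $L_n\in\N$ with $\sum_{R\in\mathcal R_n}w_R1_R\le L_n$. Split $\N$ into consecutive blocks $I_1,I_2,\dots$ of lengths $L_1,L_2,\dots$. For $l\in I_n$ we write $n=n(l)$.\smallskip

{\em Choice of scales.} We shall choose powers of two $1=r_1>r_2>\cdots$. Let $\mathcal C_l$ be the partition of $Q^d$ into dyadic cubes of side $r_l$, which we call {\em cells}. Let $T_c$ be the homothety of positive ratio mapping $Q^d$ onto a cell $c$. Starting from Lebesgue measure $\mu_0$, define probability measures with bounded densities by
\[
m_c:=\mu_{l-1}(c)\quad(c\in\mathcal C_l),\qquad\mu_l:=\sum_{c\in\mathcal C_l}m_c\,(T_c)_*\nu_{n(l)} .
\]
All $\mu_i$ with $i\ge l$ take the same values on the cells of $\mathcal C_{l+1}$. For ${\bf x}=(x_n)\in B(C_\infty)$ put
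\[
f_l:=\sum_{c\in\mathcal C_l}m_c^{1/p}\,g^{n(l)}_{x_{n(l)}}\circ T_c^{-1}\in C^\infty .
\]
Proposition \ref{block}\,(a) gives
\begin{equation}\label{dom}
\|f_l\|_\infty^p\le C_0\max_{c\in\mathcal C_l}m_c,\qquad E_k(f_l;Q)^p\le C_0\mu_l(Q)\quad(Q\subset Q^d).
\end{equation}
For the second bound, use the first part of (a) if $Q$ lies in one cell, and the second part otherwise.

Together with the $r_l$ we choose numbers $\infty=\rho_0>\rho_1>\cdots\to0$ so that the following holds for all ${\bf x}\in B(C_\infty)$.
\begin{itemize}
\item[(i)] $\gamma(\pi;f_l)\le2^{-l}$ if all cubes of $\pi$ have sides $<\rho_l$, or if all have sides $\ge\rho_{l-1}$. Also $\|f_l\|_\infty\le2^{-l}$ for $l\ge2$.
\item[(ii)] Each cube $T_cR$, where $c\in\mathcal C_l$ and $R\in\mathcal R_{n(l)}$, is a union of cells of $\mathcal C_{l+1}$.
\item[(iii)] If all cubes of $\pi$ have sides $\ge\rho_l$, then the cells of $\mathcal C_{l+1}$ meeting their boundaries have total $\mu_l$-measure at most $2^{-l}$.
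\item[(iv)] $\sum_{c\in\mathcal C_l}m_c^{1/p'}\|\lambda_{n(l)}(f_i\circ T_c)\|\le2^{-i-3}$ for $i\ne l$.
\end{itemize}
The choices are made in the order $r_1,\rho_1,r_2,\rho_2,\dots$. Once $r_l$ is fixed, $f_l$ ranges over a bounded subset of a finite-dimensional space of smooth functions. Since $s<k$, the number $\gamma(\pi;f_l)$ tends to $0$ with the largest side in $\pi$, uniformly in ${\bf x}$. This determines $\rho_l$.

Now let $r_{l+1}\to0$. Then $\|f_{l+1}\|_\infty\to0$ by \eqref{dom}, and $\gamma(\mathcal C_{l+1};f_i)\to0$ for $i\le l$. A packing with sides $\ge\rho_l$ has at most $\rho_l^{-d}$ cubes. Hence (ii), (iii) and the remaining conditions in (i) hold for small $r_{l+1}$. So do the finitely many conditions (iv) whose larger index is $l+1$, because the sum in (iv) is at most $C_{Z_{n(l)}}\gamma(\mathcal C_l;f_i)$ by H\"older's inequality.\smallskip

{\em The operator $\mathcal A$.} Put $\mathcal A{\bf x}:=\sum_lf_l$. The series converges uniformly and is linear in ${\bf x}$. Given a packing $\pi$, let $\pi_l:=\{Q\in\pi:\rho_l\le\ell(Q)<\rho_{l-1}\}$. By (i), $\gamma(\pi\setminus\pi_l;f_l)\le2^{1-l}$. By (iii), for $M\ge l$,
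\[
\sum_{Q\in\pi_l}\mu_l(Q)\le2^{-l}+\sum_{Q\in\pi_l}\mu_M(Q).
\]
The families $\pi_l$ are disjoint. So Minkowski's inequality and \eqref{dom} give
\[
\gamma\Bigl(\pi;\sum_{l\le M}f_l\Bigr)\le\Bigl(\sum_{l\le M}\gamma(\pi_l;f_l)^p\Bigr)^{1/p}+2\le(2C_0)^{1/p}+2 .
\]
Letting $M\to\infty$, we see that $\mathcal A$ is bounded.\smallskip

{\em The operator $\mathcal B$.} Fix $n$, and write $L,\lambda,\nu,\mathcal R$ for $L_n,\lambda_n,\nu_n,\mathcal R_n$. For $l\in I_n$ put
\[
W_l:=\sum_{i\in I_n,\ i<l}\ \sum_{c\in\mathcal C_i}\ \sum_{R\in\mathcal R}w_R1_{T_cR}.
\]
By (ii), $W_l$ is a.e.\ constant on each cell of $\mathcal C_l$, and $\mu_{l-1}(T_cR)=m_c\nu(R)$ for every term of this sum. Hence $\int W_l\,d\mu_{l-1}\le L$ by Proposition \ref{block}\,(c).

Call $c\in\mathcal C_l$ {\em active} if $W_l\le2L$ a.e.\ on $c$. By Chebyshev's inequality, the active cells of $\mathcal C_l$ have total mass $\sum m_c\ge1/2$. Let $\sum'$ denote summation over all active cells of all $\mathcal C_l$, $l\in I_n$. Then $\Sigma:=\sum'm_c$ lies in $[L/2,L]$. Define
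\[
\mathcal B_nf:=\frac1\Sigma\,{\sum}'\,m_c^{1/p'}\lambda(f\circ T_c)\in Z_n .
\]
We estimate each term by Proposition \ref{block}\,(c). Since $\sum_{c\in\mathcal C_l}|f\circ T_c|_V^p\le|f|_V^p$ for each $l$, H\"older's inequality gives
\[
{\sum}'\,m_c^{1/p'}|f\circ T_c|_V\le L|f|_V .
\]
Next, $\sum'\sum_Rw_R1_{T_cR}\le3L$ a.e. Indeed, given a point, take the last $l\in I_n$ for which it lies in an active cell of $\mathcal C_l$. The earlier indices contribute at most $W_l\le2L$, and the index $l$ contributes at most $L$. By H\"older's inequality and Lemma \ref{weights},
\begin{align*}
{\sum}'\sum_Rw_R\,(m_c\nu(R))^{1/p'}E_k(f;T_cR)
&\le\Bigl({\sum}'\sum_Rw_Rm_c\nu(R)\Bigr)^{1/p'}\Bigl({\sum}'\sum_Rw_RE_k(f;T_cR)^p\Bigr)^{1/p}\\
&\le L^{1/p'}(3\cdot2^dL)^{1/p}|f|_V .
\end{align*}
Thus $\|\mathcal B_nf\|\le2(C_0+3\cdot2^d)|f|_V$ for all $n$. So $\mathcal Bf:=(\mathcal B_nf)_n$ defines a bounded operator.

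Finally, $\lambda(f_l\circ T_c)=m_c^{1/p}\lambda(g^n_{x_n})$ for $l\in I_n$ and $c\in\mathcal C_l$. These terms contribute exactly $\lambda(g^n_{x_n})$ to $\mathcal B_n\mathcal A{\bf x}$. By (iv), the other terms contribute at most $(L/\Sigma)\sum_i2^{-i-3}\le1/4$ in norm. By Proposition \ref{block}\,(b), $\|\mathcal B_n\mathcal A{\bf x}-x_n\|\le1/2$ for all $n$ and ${\bf x}\in B(C_\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We use two known results.\smallskip

\noindent (1) {\em Let $d\ge2$ and $V^c:=(C(Q^d)\cap\dot V)/\PP$. Then $V\cong V^c\oplus\ell_p(Q^d)$, and $V^c$ is isometric to the dual of a separable Banach space.} See \cite[Cor.\,2.2, Thm.\,2.5]{BB-18b} and \cite[Thms.\,2.5, 2.6]{BB-18a}.\smallskip

\noindent (2) {\em The dual of every separable Banach space is isomorphic to a complemented subspace of $C_\infty$.} See \cite{Jo-72}.\smallskip

We also recall Pe\l czy\'nski's decomposition argument. Suppose that $X$ and $C_\infty$ are isomorphic to complemented subspaces of each other. Since $C_\infty\cong\ell_\infty(C_\infty)$, the first embedding gives $C_\infty\cong X\oplus C_\infty$. Since $C_\infty\cong C_\infty\oplus C_\infty$, the second gives $X\cong X\oplus C_\infty$. So $X\cong C_\infty$.

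By Proposition \ref{compl}, $\mathcal A(\mathcal B\mathcal A)^{-1}\mathcal B$ is a projection of $V$ onto a copy of $C_\infty$ contained in $V^c$. By (1) and (2), $V^c$ is isomorphic to a complemented subspace of $C_\infty$. Hence $V^c\cong C_\infty$ and $V\cong C_\infty\oplus\ell_p(Q^d)$.

Let $p=1$. The space $\ell_1(Q^d)$ is complemented in $C(Q^d)^*$ as the subspace of discrete measures. By (2), $V$ is then isomorphic to a complemented subspace of $C_\infty\oplus C_\infty\cong C_\infty$. The decomposition argument gives $V\cong C_\infty$. \qed

\subsection{Proof of Corollary \ref{C2}}
(a) By \cite{En-73} there is a separable space without the approximation property. Its dual also fails this property \cite[Thm.\,1.e.7]{LT-77}. By (2), this dual is isomorphic to a complemented subspace of $C_\infty$, and hence of $V_p^k$.

(b) For $k=d$ apply Theorem \ref{T2}\,(c). For $k>d$, Theorem \ref{T3} gives $V_1^k\cong C_\infty$, which is a second dual. \qed

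\end{document}
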